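\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}^1(k)}
\newcommand{\C}{{\mathcal C}}


\begin{document}
\title{The Green Ring of $D(H_4)$ via Matrix Pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H.-X. Chen's presentation of the Green ring of the Drinfeld double $D(H_4)$ of Sweedler's
Hopf algebra, over any algebraically closed field of characteristic different from $2$. We first decompose all
tensor products of indecomposable modules. The difficult products, those of a periodic module with a non-projective
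module, are given by one formula, proved by row and column operations on one matrix over $k[t]/(t^n)$.
We then read off the generators and relations.
\end{abstract}
\maketitle

\section*{\bf Introduction}

The Green ring of a Hopf algebra records how tensor products of its modules split into indecomposable summands.
The Drinfeld double $D(H_4)$ of Sweedler's Hopf algebra is a basic example of infinite representation type for
which this ring is known. Its indecomposable modules were classified in \cite{Ch05}, and its Green ring was
presented by generators and relations by Chen \cite[Theorem 3.9]{Ch14}. Most of the work in \cite{Ch14} goes into
the tensor products, above all those of the periodic modules $M_n(r,\eta)$, which are handled through a series of
inductions and an embedding theorem proved with almost split sequences. Li and Hu \cite{LH} gave a more
computational treatment in characteristic zero, and theirs is the closest to ours. They write down explicit bases
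for the summands, family by family, and extend the base cases by induction. For the doubles of general Taft algebras
there are results by Chen, Mohammed and Sun \cite{CMS}, and by Erdmann, Green, Snashall and Taillefer \cite{EGST},
who use stable homomorphisms and almost split sequences. Related tensor products were decomposed by Kondo and Saito
\cite{KS} for restricted quantum $\mathfrak{sl}_2$, and by G\"otz, Quella and Schomerus \cite{GQS} for
$\mathfrak{gl}(1|1)$.

In this paper, we prove Chen's theorem and all the underlying decomposition rules by a shorter route.
The module $M_n(r,\eta)$ is free of rank two over $k[t]/(t^n)$, and its generator is killed by an operator $q-tp$,
where $p$ and $q$ are linear combinations of the two skew-primitive generators of $D(H_4)$. The tensor product of $M_n(r,\eta)$ with a
non-projective indecomposable module $N$ is therefore governed by the matrix of $q-tp$ on $N$. Diagonalizing this
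matrix gives all such products at once (Lemma \ref{key}), with no induction, no almost split sequences, and no
separate treatment of string and band modules. Beyond the presentation of $D(H_4)$ and textbook facts on Hopf algebras, we
assume only Kronecker's classification of matrix pencils. In particular, we also derive the list of indecomposable
modules.

Several ingredients are borrowed. The reduction to Kronecker's theorem is the one used for the Klein four group
by Ba\v{s}ev \cite{Ba} and by Heller and Reiner \cite{HR}. The operator $q-tp$ is an analogue of the shifted cyclic
subgroups of Carlson \cite{Ca}, in the version with variable coefficients of Benson, Carlson and Rickard \cite{BCR},
and the first step of Lemma \ref{key} is the tensor identity for a module induced from it. Elementary divisors were
used for tensor products over cyclic groups by Ralley \cite{Ra}. The arguments for projective modules and syzygies
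are the standard ones. Our contribution is the use of $q-tp$ over $k[t]/(t^n)$ to settle the remaining products
together.

The paper has three sections. In Section 1, we fix notation and describe the indecomposable modules as pencils.
In Section 2, we decompose their tensor products. In Section 3, we deduce the presentation of the Green ring.

\section{\bf Preliminaries}

The field $k$ is algebraically closed, and ${\rm char}(k)\neq 2$. Modules are finite dimensional left modules,
$\ot$ means $\ot_k$, and $sM$ is the direct sum of $s$ copies of $M$. We put $\PP=k\cup\{\infty\}$.
The labels $r,r'$ lie in $\Z_2=\Z/2\Z$.

\subsection{Green rings and syzygies}

Let $H$ be a finite dimensional Hopf algebra. Its {\it Green ring} $r(H)$ is the free abelian group on the
isomorphism classes of indecomposable modules, with $[M\oplus N]=[M]+[N]$ and $[M][N]=[M\ot N]$.
If $H$ is a Drinfeld double, then $M\ot N\cong N\ot M$, so $r(H)$ is commutative. Projective and injective
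$H$-modules coincide, and the tensor product of a projective module with any module is projective
(see \cite{EGNO, Mon}).

Let $\Om M$ be the kernel of a projective cover of $M$, and $\Om^{-1}M$ the cokernel of an injective envelope.
The operations $\Om$ and $\Om^{-1}$ are mutually inverse permutations of the isomorphism classes of non-projective
indecomposable modules \cite[IV.3]{ARS}. Write $M\sim N$ if $M$ and $N$ become isomorphic after adding projective
summands. Since $-\ot N$ is exact and preserves projective modules, Schanuel's lemma and its dual give
\begin{equation}\label{schanuel}
(\Om^mM)\ot N\sim\Om^m(M\ot N),\qquad m\in\Z.
\end{equation}

\subsection{The double of $H_4$}

As in \cite[Section 1.2]{Ch14}, we identify $D(H_4)$ with the Hopf algebra $D_4$ on generators $a,b,c,d$, in which
$b$ and $c$ are commuting group-like elements of order two, each of them anticommutes with $a$ and $d$, and
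$$a^2=d^2=0,\qquad ad+da=1-bc,$$
$$\Delta(a)=a\ot b+1\ot a,\qquad \Delta(d)=d\ot c+1\ot d.$$
The element $bc$ is a central involution. So the module category is the direct sum of the subcategories
$\C_+$ and $\C_-$ on which $bc$ acts as $1$ and $-1$.

Let $M\in\C_-$ and let $K$ be the kernel of $d$ on $M$. Since $ad+da=2$ on $M$, we have $M=K+aK$, and $da=2$ on $K$.
Hence $a$ is injective on $K$ and $M=K\oplus aK$. A basis of $K$ consisting of eigenvectors of $b$ now splits $M$
into copies of two non-isomorphic simple modules
$$V(2,r)=kv\oplus kav,\qquad dv=0,\qquad bv=-cv=(-1)^rv.$$
Thus $\C_-$ is semisimple, and both modules $V(2,r)$ are projective.

A module $M\in\C_+$ is a graded space $M_0\oplus M_1$, with $b=c=(-1)^r$ on the part $M_r$ of {\it parity} $r$,
on which the elements of $E=ka+kd$ act as anticommuting odd operators of square zero. For $M,N\in\C_+$ we have
\begin{equation}\label{leibniz}
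p(u\ot v)=pu\ot bv+u\ot pv,\qquad p\in E,\ u\in M,\ v\in N.
\end{equation}
The simple modules in $\C_+$ are the one dimensional modules $V(r)$ of parity $r$, and $V(0)$ is the trivial module.
The projective cover $P(r)$ of $V(r)$ is the free module over the exterior algebra of $E$ on one vector $v$ of
parity $r$. It has basis $v,av,dv,adv$ and socle $adP(r)\cong V(r)$. As $P(r)$ is injective, we obtain:
\begin{equation}\label{split}
\text{if $w\in M_r$ and $adw\neq0$, then $w$ generates a summand $P(r)$ of $M$.}
\end{equation}

\subsection{Indecomposable modules}

Call $N\in\C_+$ a {\it pencil of parity $r$ and type $(h,l)$} if
$$EN_{r+1}=0,\qquad \dim N_r=h,\qquad \dim N_{r+1}=l.$$
Such a module is just a pair of linear maps $a,d:N_r\ra N_{r+1}$. For $\eta\in\PP$, define a basis of $E$ by
$$(p_\eta,q_\eta)=(a,\,d+\eta a)\quad(\eta\in k),\qquad (p_\infty,q_\infty)=(d,a).$$
Kronecker's theorem (see \cite[VIII.7]{ARS} or \cite[Chapter XII]{Ga}) says that, up to isomorphism, each
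indecomposable pair of linear maps occurs exactly once in the following list:
\begin{enumerate}
\item[(i)] type $(n+1,n)$, $n\geq0$, with $a=(I_n\ \,0)$ and $d=(0\ \,I_n)$;
\item[(ii)] type $(n,n+1)$, $n\geq0$, with the transposes of these matrices;
\item[(iii)] type $(n,n)$, $n\geq1$, with $p_\eta=I_n$ and $q_\eta=J_n$ for some $\eta\in\PP$, where $J_n$ is the
nilpotent Jordan block.
\end{enumerate}
Let $M_n(r,\eta)$ be the pencil (iii) of parity $r+1$. Equivalently, with $A=k[t]/(t^n)$, it is the free $A$-module
\begin{equation}\label{model}
M_n(r,\eta)=Ae\oplus Ap_\eta e,\qquad q_\eta e=t\,p_\eta e,\qquad e\text{ of parity }r+1,
\end{equation}
on which $D_4$ acts $A$-linearly. It contains $M_1(r,\eta)$, so our labels are those of \cite{Ch14}.

The list shows that, on an indecomposable pencil of type $(h,l)$, the operator $q_\eta$ has rank $\min(h,l)$,
except on $M_n(r,\eta)$, where it has rank $n-1$. Indeed, in (i) and (ii) every nonzero element of $E$ has rank $n$.
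On $M_n(r,\alpha)$ with $\alpha\neq\eta$, the matrix of $q_\eta$ is $\lambda I_n+\mu J_n$ with $\lambda\neq0$.

For $m\in\Z$, put $\ep(m)=m$ if $m\geq0$, and $\ep(m)=m+1$ if $m<0$.

\begin{proposition}\label{list}
Every indecomposable $D_4$-module is isomorphic to exactly one of
$$V(2,r),\quad P(r),\quad \Om^mV(r),\quad M_n(r,\eta)\qquad(r\in\Z_2,\ m\in\Z,\ n\geq1,\ \eta\in\PP).$$
The module $\Om^mV(r)$ is a pencil of parity $r+\ep(m)$, of type $(m+1,m)$ if $m\geq0$ and of type $(|m|,|m|+1)$
if $m<0$. Tensoring with $V(1)$ changes $r$ to $r+1$ in each family.
\end{proposition}

\begin{proof}
Let $N\in\C_+$ be indecomposable and not isomorphic to $P(0)$ or $P(1)$. By (\ref{split}), $adN=0$, so $E$ kills $EN$.
If $T$ is a graded complement of $EN$ in $N$, then $N$ is the direct sum of the two submodules
$T_r\oplus(EN)_{r+1}$. Hence $N$ is a pencil. Its parity is unique unless $EN=0$, that is, unless $N=V(r)$, which has
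both parity $r$ with type $(1,0)$ and parity $r+1$ with type $(0,1)$.

It remains to identify the pencils (i) and (ii). Let $N$ be an indecomposable pencil of parity $r$ and type $(h,l)$
with $h\geq1$. Then $EN_r=N_{r+1}$, since a complement would split off. So $N$ has projective cover $hP(r)$.
The kernel consists of the socle of $hP(r)$ and a subspace of parity $r+1$ and dimension $2h-l$. Thus $\Om N$ is the
indecomposable pencil of parity $r+1$ and type $(2h-l,h)$. Therefore $\Om$ moves the types along the chain
$$\cdots\mapsto(2,3)\mapsto(1,2)\mapsto(0,1)=(1,0)\mapsto(2,1)\mapsto(3,2)\mapsto\cdots,$$
in which the parity changes at every arrow and at the equality sign. This gives the list and the description of
$\Om^mV(r)$. Finally, $V(1)\ot M$ is $M$ with the signs of $b$ and $c$ reversed, which proves the last claim.
\end{proof}

\section{\bf Tensor products of indecomposable modules}

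In this section, we decompose the product of any two modules in Proposition \ref{list}. By commutativity and the last
claim of that proposition, we may take the factors in either order and assume in the proofs that their labels $r,r'$
are $0$. We begin with the products that have a projective factor.

\begin{proposition}\label{proj}
$(1)$ If $P$ is projective and $N\in\C_+$, then
$$P\ot N\cong(\dim N_0)\,P\oplus(\dim N_1)\,(V(1)\ot P).$$
$(2)$ $V(2,r)\ot V(2,r')\cong P(r+r'+1)$.
\end{proposition}

\begin{proof}
(1) Tensor a composition series of $N$ with $P$. The resulting filtration has projective quotients, so it splits.

(2) The four dimensional module $V(2,0)\ot V(2,0)$ lies in $\C_+$. The vector $w=av\ot v$ has parity $1$, and
$dw=-2v\ot v$. Hence $adw=-2(av\ot v+v\ot av)\neq0$, and (\ref{split}) applies.
\end{proof}

\begin{proposition}\label{odd}
Let $m,m'\in\Z$ and $\nu=|mm'|+\frac12(|m|+|m'|-|m+m'|)$. Then
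$$\Om^mV(r)\ot\Om^{m'}V(r')\cong\Om^{m+m'}V(r+r')\oplus\nu P(r+r'+\ep(m)+\ep(m')).$$
\end{proposition}

\begin{proof}
Let $N=\Om^mV(0)$ and $L=\Om^{m'}V(0)$. By (\ref{schanuel}) and the Krull--Schmidt theorem,
$N\ot L\cong\Om^{m+m'}V(0)\oplus Q$ with $Q\in\C_+$ projective. Since $ad$ kills $N$ and $L$, formula (\ref{leibniz})
gives $ad(N\ot L)\subseteq EN\ot EL$, which has parity $\ep(m)+\ep(m')$. As $adP(r)\cong V(r)$, all indecomposable
summands of $Q$ are isomorphic to $P(\ep(m)+\ep(m'))$. Their number is $\nu$, because $\dim\Om^mV(0)=2|m|+1$.
\end{proof}

The next lemma gives all the remaining products.

\begin{lemma}\label{key}
Let $n\geq1$ and $\eta\in\PP$. Let $N$ be an indecomposable pencil of parity $r$ and type $(h,l)$, other than
$M_s(r+1,\eta)$ with $s<n$, and let $\rho$ be the rank of $q_\eta$ on $N$. Then
$$N\ot M_n(0,\eta)\cong n\rho\,P(r+1)\oplus(h-\rho)\,M_n(r,\eta)\oplus(l-\rho)\,M_n(r+1,\eta).$$
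\end{lemma}

\begin{proof}
Write $p=p_\eta$, $q=q_\eta$ and $A=k[t]/(t^n)$. By (\ref{model}), $W=N\ot M_n(0,\eta)$ is a free $A$-module through its
second factor, and $D_4$ acts $A$-linearly on it. Let $U=N\ot Ae$. Since $be=-e$, formula (\ref{leibniz}) gives, for
$v\in N$,
$$p(v\ot e)=v\ot pe-pv\ot e,\qquad (q-tp)(v\ot e)=pv\ot te-qv\ot e.$$
By the first equation, $p$ is injective on $U$ and $W=U\oplus pU$. By the second, the operator $\partial=q-tp$ maps
$N_r\ot Ae$ to $N_{r+1}\ot Ae$ and kills $N_{r+1}\ot Ae$. The matrix of this map over $A$ is $tp_N-q_N$, where $p_N$
and $q_N$ are the matrices of $p,q:N_r\ra N_{r+1}$.

Modulo $t$, this matrix has rank $\rho$. As $A$ is local, row and column operations bring it to a block diagonal form
${\rm diag}(I_\rho,B)$. We claim that $B=0$. If $\rho=\min(h,l)$, then $B$ has no entries. Otherwise
$N=M_s(r+1,\eta)$ with $s\geq n$, and $\rho=s-1$. Then the only entry of $B$ is a unit multiple of
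$\det(tI_s-J_s)=t^s$, which is $0$ in $A$.

So there are $A$-bases $u_1,\dots,u_h$ of $N_r\ot Ae$ and $w_1,\dots,w_l$ of $N_{r+1}\ot Ae$ such that
$$\partial u_i=w_i\quad(i\leq\rho),\qquad \partial u_i=0\quad(i>\rho),\qquad \partial w_j=0\quad(\text{all }j).$$
The $u_i$ have parity $r+1$, the $w_j$ have parity $r$, and the vectors $u_i,pu_i,w_j,pw_j$ form an $A$-basis of $W$.
We now group these vectors into submodules.

For $i>\rho$ we have $qu_i=tpu_i$, so $Au_i\oplus Apu_i\cong M_n(r,\eta)$ by (\ref{model}). For $j>\rho$, the same reason
gives $Aw_j\oplus Apw_j\cong M_n(r+1,\eta)$. For $i\leq\rho$ we have $qu_i=w_i+tpu_i$ and $pqu_i=pw_i$. Hence the
$A$-span of $u_i,pu_i,w_i,pw_i$ also has the $A$-basis $u_i,pu_i,qu_i,pqu_i$. It is therefore free over the exterior
algebra of $E$ on $u_i,tu_i,\dots,t^{n-1}u_i$, that is, it is isomorphic to $nP(r+1)$.
\end{proof}

\begin{corollary}\label{even}
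Let $m\in\Z$, $n,s\geq1$ and $\alpha,\eta\in\PP$.\\
$(1)$ $\Om^mV(r)\ot M_n(r',\eta)\cong n|m|\,P(r+r'+\ep(m)+1)\oplus M_n(r+r'+m,\eta)$.\\
$(2)$ If $\alpha\neq\eta$, then $M_s(r,\alpha)\ot M_n(r',\eta)\cong ns\,P(r+r')$.\\
$(3)$ If $s\geq n$, then $M_s(r,\eta)\ot M_n(r',\eta)\cong n(s-1)P(r+r')\oplus M_n(0,\eta)\oplus M_n(1,\eta)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{key} to $N=\Om^mV(0)$, $M_s(0,\alpha)$ and $M_s(0,\eta)$. These pencils have parities $\ep(m)$, $1$
and $1$, and $\rho$ equals $|m|$, $s$ and $s-1$, respectively.
\end{proof}

\section{\bf A presentation of the Green ring}

In this section, we work with the following elements of $r(D_4)$:
$$g=[V(1)],\quad x=[V(2,0)],\quad y=[\Om V(0)],\quad z=[\Om^{-1}V(0)],\quad X_{n,\eta}=[M_n(0,\eta)].$$
By Propositions \ref{list} and \ref{proj}(2), the classes of the four indecomposable projective modules are
$x$, $gx=[V(2,1)]$, $x^2=[P(1)]$ and $gx^2=[P(0)]$.

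\begin{lemma}\label{rel}
For $n,s\geq1$ and $\alpha,\eta\in\PP$, we have:\\
$(1)$ $g^2=1$;\\
$(2)$ $x^3=2(1+g)x$ and $xy=xz=(1+2g)x$;\\
$(3)$ $yz=1+2x^2$;\\
$(4)$ $xX_{n,\eta}=n(1+g)x$;\\
$(5)$ $yX_{n,\eta}=ngx^2+gX_{n,\eta}$ and $zX_{n,\eta}=nx^2+gX_{n,\eta}$;\\
$(6)$ $X_{n,\eta}X_{s,\alpha}=nsgx^2$ if $\alpha\neq\eta$;\\
$(7)$ $X_{n,\eta}X_{s,\eta}=n(s-1)gx^2+(1+g)X_{n,\eta}$ if $s\geq n$.
\end{lemma}

\begin{proof}
Part (1) is clear. Parts (2) and (4) are Proposition \ref{proj}(1) with $P=V(2,0)$, since $(\dim N_0,\dim N_1)$ equals
$(2,2)$, $(1,2)$ and $(n,n)$ for $N=P(1)$, $\Om^{\pm1}V(0)$ and $M_n(0,\eta)$, respectively. Part (3) is
Proposition \ref{odd} with $m=1$ and $m'=-1$. Parts (5)--(7) are Corollary \ref{even}, with $m=\pm1$ for (5).
\end{proof}

Let $S$ be the polynomial ring over $\Z$ in variables $g,x,y,z$ and $X_{n,\eta}$ ($n\geq1$, $\eta\in\PP$), modulo the
relations (1)--(7). Let $S'$ be the polynomial ring $\Z[g,x,y,z]$ modulo the relations (1)--(3).
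The following is \cite[Theorems 3.9 and 3.7]{Ch14}.

\begin{theorem}\label{main}
The natural ring homomorphism $S\ra r(D_4)$ is an isomorphism. The natural homomorphism $S'\ra r(D_4)$ is an
isomorphism onto the subring $R$ generated by $g,x,y,z$.
\end{theorem}

\begin{proof}
The homomorphisms exist by Lemma \ref{rel}. Give $g$ weight $0$, $x$ weight $1$, and all other variables weight $2$.
The relations (2)--(7) rewrite each of the monomials
$$x^3,\quad xy,\quad xz,\quad yz,\quad xX_{n,\eta},\quad yX_{n,\eta},\quad zX_{n,\eta},\quad X_{n,\eta}X_{s,\alpha}$$
as a combination of monomials of smaller weight. Together with $g^2=1$, this shows that $S$ is spanned over $\Z$ by
\begin{equation}\label{basis}
g^r,\quad g^rx,\quad g^rx^2,\quad g^ry^n,\quad g^rz^n,\quad g^rX_{n,\eta}\qquad(r\in\Z_2,\ n\geq1,\ \eta\in\PP).
\end{equation}
In $r(D_4)$, the four elements $g^rx$ and $g^rx^2$ form a basis of the ideal spanned by the projective modules.
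Modulo this ideal, Propositions \ref{list} and \ref{odd} show that $g^r$, $g^ry^n$, $g^rz^n$ and $g^rX_{n,\eta}$ are the classes of
$V(r)$, $\Om^nV(r)$, $\Om^{-n}V(r)$ and $M_n(r,\eta)$. These are the non-projective indecomposable modules, each taken
once. So the spanning family (\ref{basis}) maps to a $\Z$-basis of $r(D_4)$, and $S\cong r(D_4)$.

The same rewriting shows that $S'$ is spanned by the members of (\ref{basis}) that involve no $X_{n,\eta}$. Their images
are linearly independent, so $S'\cong R$.
\end{proof}

\begin{remark}
The ring $r(D_4)$ is not finitely generated. Indeed, for a finite set $F$ of pairs $(n,\eta)$, the ring $R$ and the elements
$g^rX_{n,\eta}$ with $(n,\eta)\in F$ span a proper subring, by Lemma \ref{rel}. Every finite subset of $r(D_4)$ lies in
one of these subrings.
\end{remark}

\end{document}
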